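# Vector hyperbolic equations on the sphere with higher symmetries of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all vector hyperbolic equations on the sphere that have a higher symmetry in each characteristic direction. The orders and the leading coefficients of the symmetries are arbitrary, the symmetries are not assumed to be integrable, and any number of scalar products is allowed. The answer consists of five families, one of which is an anisotropic generalization of the sigma model. Symmetries of arbitrarily high order are constructed for all of them. In the third order case, the Meshkov–Sokolov list is shown to be complete without any assumption on conservation laws.

## 1. Introduction

In the symmetry approach, a hyperbolic equation $u_{xy}=\Psi(u,u_x,u_y)$ is tested for integrability by looking for two higher symmetries, one for each characteristic direction [1, 2]. The sine-Gordon equation, for instance, commutes with two copies of the potential mKdV equation. Classification is difficult because neither the symmetries nor their orders are known in advance.

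We consider this problem for vector equations on the sphere,
$$u_{xy}=a\,u_x+b\,u_y-(u_x,u_y)\,u,\qquad (u,u)=1. \tag{1.1}$$
The vector $u$ belongs to a space of arbitrary dimension with scalar products $Q_1=(\cdot,\cdot),Q_2,\dots,Q_m$. The coefficients $a,b$ are functions of the scalar products of $u,u_x,u_y$. As in [3, 4], the scalar products are independent variables, apart from the consequences of $(u,u)=1$. All functions are complex analytic, and all statements are local, near a generic point.

Put $D=D_x$ and $u_j=D^ju$. A *higher $x$-symmetry* is an evolution equation on the sphere
$$u_t=Pu,\qquad P=f_nD^n+\dots+f_0,\qquad n\geqslant2,\quad f_n\ne0, \tag{1.2}$$
compatible with (1.1). The $f_i$ may depend on any finite number of the products $Q_\gamma(u_j,u_l)$. Higher $y$-symmetries are defined in the same way.

The closest earlier result is due to Meshkov and Sokolov [3] (see also the survey [2]). They classified equations (1.1) under the following assumptions:

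- there are at most two scalar products;
- both symmetries have $n=3$, $f_3=1$, and coefficients of order at most two;
- both symmetries have infinitely many conservation laws.

Their proof runs through the lists of integrable evolution equations from [4, 5]. For vector equations without the constraint, Anco and Wolf [6] classified certain homogeneous equations with symmetries of low weight, and Meshkov [7] treated third order symmetries, one of which has divergence form.

Here we remove all three assumptions of [3]. No list of evolution equations is needed. We show that a single higher symmetry forces certain pseudodifferential operators, computed from $a$ and $b$ alone, to satisfy Lax-type equations. This determines $a$ and $b$.

Several of our tools are known. Scalar pseudodifferential operators were applied to vector evolution equations in [4]. A solution of (1.1) is a conjugate net; for the relation of such nets and their reductions to the multicomponent KP hierarchy, see [9, 10]. The operator $M$ below is the generator of a squared eigenfunction flow [11]. To construct symmetries we use fractional powers [12] of a ratio of two operators, as in rational reductions of KP [13].

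In Section 2 we state the classification and prove that the list is complete. In Section 3 we construct the symmetries. Section 4 deals with third order symmetries and with integrals.

## 2. Classification statement

Introduce the Laplace transforms and the Laplace invariants
$$p=u_x-bu,\qquad q=u_y-au,$$
$$h=ab-a_x-(u_x,u_y),\qquad k=ab-b_y-(u_x,u_y).$$
Then
$$q_x=bq+hu,\qquad p_y=ap+ku. \tag{2.1}$$
If $u$ is multiplied by a scalar function, then $p$ and $q$ are multiplied by the same function, while $h$ and $k$ do not change. So equation (1.1) can be specified by two homogeneous relations between the scalar products of $u,p,q$, to be solved for $a$ and $b$.

A *form* is a linear combination of the $Q_\gamma$. It is *constant* if its coefficients are numbers. We call two equations *equivalent* if they are related by scalings of $x$ and $y$, by $x\leftrightarrow y$, and by a change of sphere $u\to u/\sqrt{Q(u,u)}$ with a constant form $Q\ne0$. A change of sphere does not affect the homogeneous relations.

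**Theorem 1.** *Equation (1.1) has a higher $x$-symmetry and a higher $y$-symmetry if and only if, up to $x\leftrightarrow y$, it is defined by one of the following pairs of relations:*

$$\begin{aligned}
&\text{I.}&&Q(u,q)=0,\qquad \bar Q(u,p)=0;\\
&\text{II.}&&Q(u,q)=0,\qquad \big(\bar Q(p,p)-\kappa\,Q(u,u)\big)\big(\bar Q(u,u)+\nu\,Q(q,q)\big)=\bar Q(u,p)^2;\\
&\text{III.}&&Q(u,q)=0,\qquad W\big(p/\sqrt{Q(u,u)}\,\big)=0;\\
&\text{IV.}&&Q(q,q)\big(Q(u,u)+W_1(p)\big)=Q(u,q)^2,\qquad W(p)=0;\\
&\text{V.}&&\bar W(q)=0,\qquad W(p)=0.
\end{aligned}$$

*Here $Q,\bar Q$ are nonzero constant forms, and $\kappa$ and $\nu\neq0$ are constants. The functions $W(v),\bar W(v),W_1(v)$ depend on $Q_1(v,v),\dots,Q_m(v,v)$. The equations $W=0$ and $\bar W=0$ define arbitrary smooth hypersurfaces in $\mathbb C^m$, which must be cones in IV and V. The function $W_1$ satisfies $W_1(cv)=c^2W_1(v)$ and does not vanish identically on $W=0$.*

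*Each of these equations has symmetries of arbitrarily high order in both directions.*

**Proof.** The existence of symmetries is proved in Section 3. In the rest of this section we assume that (1.1) has both symmetries. Every statement below therefore has a counterpart under $x\leftrightarrow y$.

### 2.1. An auxiliary linear system

Let $\mathcal F$ be the field of functions of the products $Q_\gamma(u_i,u_j)$. As its independent variables one can also take $g_j^\gamma=Q_\gamma(u_j,u_j)$ and their $x$-derivatives, omitting $g_0^1=1$. Let $\mathcal F_1$ be obtained by adding the variables
$$z_j^\gamma=Q_\gamma(u_j,u_y),\qquad r^\gamma=Q_\gamma(u_y,u_y)\qquad(z_0^1=0).$$
Let $\mathcal K$ be obtained by adding all products with higher $y$-derivatives, and one new variable $\chi$ with $\chi_x=b\chi$.

If $Df$ does not involve $u_2,u_3,\dots$, then $f$ does not involve $u_1,u_2,\dots$. The kernel of $D$ in $\mathcal F$ is $\mathbb C$. The gradient of a function $f$ with respect to a vector argument $v$ is a linear functional, denoted by $f_v$.

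We use pseudodifferential operators in $D$ over $\mathcal K$, with the usual notation $L_\pm$, $L^*$ and $\operatorname{res}L$. For a differential operator $L$,
$$(L\circ fD^{-1}g)_-=L(f)D^{-1}g,\qquad (fD^{-1}g\circ L)_-=fD^{-1}L^*(g).$$
Put
$$Y=q/\chi,\qquad \eta=h/\chi,\qquad \nabla=D-b,\qquad M=a+\chi D^{-1}\eta=a+\nabla^{-1}h.$$
Then $Y_x=\eta u$, and hence
$$D_y(Pu)=P(\chi)\,Y+\big(P_y+(PM)_+\big)u. \tag{2.2}$$

Differentiate $q_x=bq+hu$ in $t$. The coefficient of $q$ gives $b_t=D(P(\chi)/\chi)$, so we may define $\chi_t=P\chi$. Then $Y_t=Hu$, where $\chi H=P_y+(PM)_+-aP-a_t$. The $t$-derivative of $Y_x=\eta u$ gives $D\circ H=\eta_t+\eta P$. It follows that
$$\chi_t=P\chi,\qquad \eta_t=-P^*\eta,\qquad Y_t=(D^{-1}\eta P)_+u=-(D^{-1}uP^*)_+\eta, \tag{2.3}$$
$$M_t-P_y=[P,M]. \tag{2.4}$$
The two leading coefficients of (2.4) are
$$D_yf_n=0,\qquad D_y(f_{n-1}/f_n)=-n\,a_x. \tag{2.5}$$

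For a form $Q$ put $\zeta_j=Q(u_j,Y)$, $\zeta=\zeta_0$, $\rho=Q(Y,Y)$, and
$$G=Q(u,D^{-1}\circ u)=\sum_{j\geqslant0}(-1)^jQ(u,u_j)D^{-j-1}.$$
For $Q=Q_\gamma$ these objects carry the superscript $\gamma$. If $Q$ is constant, then $G^*=-G$ and $\rho_x=2\eta\zeta$, and (2.3) gives
$$G_t=(PG+GP^*)_-,\qquad \zeta_t=P\zeta-(PG+GP^*)_+\eta. \tag{2.6}$$

Define
$$\mathfrak L=\{\Lambda:\ \Lambda_t=[P,\Lambda]\},\qquad \mathfrak S=\{S:\ S_t=PS+SP^*\}.$$
The set $\mathfrak L$ is closed under sums, products, inverses and roots. Also $\mathfrak L\mathfrak S\subset\mathfrak S$, and $S_1S_2^{-1}\in\mathfrak L$ for nonzero $S_1,S_2\in\mathfrak S$. For operators independent of $\chi$, put
$$\Lambda'=\Lambda_y-[M,\Lambda],\qquad S'=S_y-MS-SM^*.$$
By (2.4), these operations preserve $\mathfrak L$ and $\mathfrak S$ respectively. For constant $Q$, the identity $D\circ Q(Y,D^{-1}u)=\eta G+\zeta$ and its adjoint give
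$$G'=\chi D^{-1}\zeta+\zeta D^{-1}\chi. \tag{2.7}$$

### 2.2. Passive functions

Let $\Omega$ be the $\mathcal K$-span of the differentials of functions in $\mathcal K$, taken modulo the differentials of functions in $\mathcal F$. Thus the curve $u(x)$ is not varied. The derivations $D$ and $D_t$ act on $\Omega$. Denote by $\delta f$ the image of $df$ in
$$\mathcal K((D^{-1}))\otimes_{\mathcal K[D]}\Omega .$$
Since $\mathcal K[D]$ is an Ore domain, elements of $\Omega$ have linearly independent images over $\mathcal K((D^{-1}))$ exactly when they are independent over $\mathcal K[D]$.

We call $f$ *passive* if $\delta f=0$. Passive functions form a field that contains $\mathcal F$ and is closed under $D$ and $D_t$. Nonzero operators are invertible, so *if $L\neq 0$ is a differential operator with passive coefficients and $L(f)$ is passive, then $f$ is passive.*

For $j\geqslant1$ we have $Dz_j=z_{j+1}+$ lower terms, while $Dz_0$, $Dr$, $D\chi$ contain no $z_j$ with $j\geqslant2$. Hence the $m$ elements $\delta z_1^\gamma$ are independent. For the same reason, a passive function of $\chi$ and the variables of $\mathcal F_1$ does not depend on $z_1,z_2,\dots$.

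**Lemma 1.** *All coefficients of the operators in $\mathfrak L$ and $\mathfrak S$ are passive. If $\lambda D^j$ is the leading term of $\Lambda\in\mathfrak L$, then $D(\lambda^nf_n^{-j})=0$. If $sD^j$ is the leading term of $S\in\mathfrak S$, then $n$ is odd and*
$$nf_n\,D\ln s=(n+j)Df_n-2f_{n-1}. \tag{2.8}$$

**Proof.** Let $\Lambda=\sum\lambda_iD^i$. The coefficient of $D^{i+n-1}$ in $\Lambda_t=[P,\Lambda]$ expresses $nf_nD\lambda_i-i\lambda_iDf_n$ through $P$, the $\lambda_l$ with $l>i$, and their derivatives. Here we use $n\geqslant2$. Descending induction proves the claims about $\Lambda$.

For $S=\sum s_iD^i$, the leading coefficient of the equation forces $n$ to be odd. The same argument then applies to $nf_nDs_i+(2f_{n-1}-(n+i)Df_n)s_i$. $\square$

Put
$$A_\gamma=\frac{\partial a}{\partial z_1^\gamma},\qquad B_\gamma=\frac{\partial b}{\partial z_1^\gamma},\qquad A=\sum A_\gamma Q_\gamma,\qquad B=\sum B_\gamma Q_\gamma,$$
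and
$$\psi^\gamma=\delta\zeta^\gamma-G^\gamma\delta\eta .$$

**Lemma 2.** *The elements $\psi^\gamma$ are independent, and*
$$\delta\chi=\sum\Lambda_\gamma\psi^\gamma,\qquad \delta\eta=\sum N_\gamma\psi^\gamma,$$
*where $\Lambda_\gamma=\chi^2B_\gamma+O(D^{-1})$ and $N_\gamma=-A_\gamma D^2+O(D)$. The coefficients of $\chi^{-2}\Lambda_\gamma$ and $N_\gamma$ lie in $\mathcal F_1$. Moreover, $\Lambda_\gamma\in\mathfrak L$, and $N_\gamma^{-1}\in\mathfrak S$ whenever $N_\gamma\ne0$.*

**Proof.** From $Y_x=\eta u$ we get
$$\delta\zeta_j^\gamma=D^j\psi^\gamma+Q_\gamma(u_j,D^{-1}u)\,\delta\eta,\qquad \tfrac12\delta\rho^\gamma=D^{-1}\eta\,\psi^\gamma+Q_\gamma(Y,D^{-1}u)\,\delta\eta. \tag{2.9}$$
Let $f(u,u_1,q)$ have the gradient $f_q=\sum Q_\gamma(\alpha_\gamma u_1+\beta_\gamma u+\varepsilon_\gamma Y,\cdot)$, and put $\omega=\chi^{-2}\delta\chi$. Then
$$\chi^{-1}\delta f=f_q(q)\,\omega+f_q(D^{-1}u)\,\delta\eta+\sum(\alpha_\gamma D+\beta_\gamma+\varepsilon_\gamma D^{-1}\eta)\psi^\gamma. \tag{2.10}$$

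Substitute $u_y=q-(u,q)u$ into $a$ and $b$. Apply (2.10) to the relations $\Phi:=(u,q)+a=0$ and $b=\chi_x/\chi$. Since $\Phi_q(u)=1$ and $b_q(u)=0$, we obtain
$$O(1)\,\omega+(D^{-1}+\dots)\,\delta\eta+\sum(A_\gamma D+\dots)\psi^\gamma=0,$$
$$(D+\dots)\,\omega=O(D^{-2})\,\delta\eta+\sum(B_\gamma D+\dots)\psi^\gamma .$$
All coefficients here lie in $\mathcal F_1$. Solving for $\omega$ and $\delta\eta$ gives the stated formulas.

By (2.9), the $m$ independent elements $\delta z_1^\gamma$ lie in the span of the $\psi^\gamma$. So the $\psi^\gamma$ are independent. Equations (2.3) and (2.6) give $\psi_t^\gamma=P\psi^\gamma$. Applying $\delta$ to the first two equations (2.3), we find
$$\Lambda_{\gamma,t}=[P,\Lambda_\gamma],\qquad N_{\gamma,t}+N_\gamma P+P^*N_\gamma=0.\qquad\square$$

In particular, $\delta\chi$, $\delta\eta$ and all $\delta\zeta_j^\gamma$ have passive coefficients in the basis $\psi^\gamma$.

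### 2.3. Dependence on the mixed scalar products

Lemmas 1 and 2 give $D(\chi^2B_\gamma)=0$. Together with the counterpart for the $y$-symmetry, this means
$$D_xB_\gamma=-2bB_\gamma,\qquad D_yA_\gamma=-2aA_\gamma. \tag{2.11}$$
Thus $B$ does not depend on $u_x$, and $A$ does not depend on $u_y$. The conditions $A=0$ and $B=0$ are preserved by a change of sphere.

**Lemma 3.** *Either $A=0$ or $B=0$.*

**Proof.** Suppose that some $B_\gamma$ and some $A_\beta$ are nonzero. Put $\phi=-\frac12\ln B_\gamma$ and $\bar\phi=-\frac12\ln A_\beta$, so that $b=D_x\phi$ and $a=D_y\bar\phi$. Write $\phi_{u_y}=E(u,\cdot)+F(u_y,\cdot)$, where the forms $E,F$ do not depend on $u_x$. By adding a multiple of $Q_1$, normalize $E(u,u)=0$.

The terms of $b=D_x\phi$ that are quadratic in $z_1$ give $A(u_x,u_y)F(u_x,u_y)=0$. So $F=0$. The linear terms, and the same computation for $\bar\phi$, give
$$B=E+E(u,u_x)A+E(u,u_y)B,\qquad A=\bar E+\bar E(u,u_y)B+\bar E(u,u_x)A .$$

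The first relation shows that $E\ne0$, so $\alpha=E(u,u_x)\neq0$. It also shows that $\alpha A$ does not depend on $u_x$. Hence $\bar\phi-\frac12\ln\alpha$ does not depend on $u_x$, and $\bar E=E/(2\alpha)$. Therefore $\bar E(u,u_x)=\frac12$, and by symmetry $E(u,u_y)=\frac12$. The two relations become $\frac12B=E+\alpha A$ and $\alpha A=E+\frac12B$. They give $E=0$, a contradiction. $\square$

**Lemma 4.** *If $h=0$, then $B=0$.*

**Proof.** Extend $\sigma=f_{n-1}/f_n$ to curves $U(x)$ off the sphere by
$$\sigma[U]=\sigma\big[U/|U|\big]-nD\ln|U|,\qquad |U|=\sqrt{(U,U)}.$$
Its differential is nonzero, since the variation $\dot U=xU$ gives $\dot\sigma=-n$. By (2.5) and $(u,q)=-a$, the variation $\dot U=q$ at $U=u$ gives $\dot\sigma=0$. As $Y_x=0$, this reads
$$\sum\sigma^\gamma_{ij}\,\chi_i\,\zeta_j^\gamma=0,\qquad \chi_i=D^i\chi,$$
where the $\sigma_{ij}^\gamma=\sigma_{ji}^\gamma\in\mathcal F$ are not all zero.

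Here $\delta\zeta_j^\gamma=D^j\psi^\gamma$ and $\delta\chi_i=\sum(c_\gamma D^i+\dots)\psi^\gamma$, with passive $c_\gamma=\chi^2B_\gamma$. Let $l$ be the largest lower index that occurs. Apply $\delta$ and take the coefficient of $D^l\psi^\beta$:
$$\sum_i\sigma_{il}^\beta\chi_i+c_\beta\sum_{i,\gamma}\sigma_{il}^\gamma\zeta_i^\gamma=0.$$
Let $i$ be the largest index for which some $\sigma_{il}^\gamma\neq0$. Applying $\delta$ again, we get $\sigma_{il}^\beta c_\gamma+c_\beta\sigma_{il}^\gamma=0$ for all $\beta,\gamma$. Hence all $c_\gamma$ vanish. $\square$

**Lemma 5.** *If $b=0$, then $A=0$.*

**Proof.** Suppose $A\ne0$. Now $\chi$ is passive, and by Lemma 2 the function $h=\chi\eta$ is not.

Put $a_0=a-A(u_x,u_y)$. The variations of $a=-\chi\zeta^1$, of the $z_j^\gamma$, and of $Da_0$ have passive coefficients in the basis $\psi^\gamma$. Hence they also have passive coefficients in the basis $\delta z_1^\gamma$. In the latter basis $\delta z_0$ and $\delta r$ have negative order, because $Dz_0$ and $Dr$ are functions of $z_0,z_1,r$ over $\mathcal F$.

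So $\partial(Da_0)/\partial z_1^\gamma$ is passive, and $Da_0$ is affine in $z_1$. Its quadratic part is
$$2A(u_x,u_y)\sum z_1^\gamma\,\frac{\partial a_0}{\partial r^\gamma}.$$
Therefore $a$ does not depend on $r$.

Formula (2.10) for $\Phi$ now reads
$$\sum C_\gamma\psi^\gamma+\Theta\,\delta\eta=0,\qquad C_\gamma=A_\gamma D+\beta_\gamma,\qquad \Theta=\sum C_\gamma G^\gamma-A(u,u).$$
Thus $C_\gamma=-\Theta N_\gamma$. Fix one of the $C_\gamma$ of order one and write it as $C=\alpha(D+\mu)$. Then $C^{-1}C_\gamma\in\mathfrak L$, so the ratios $e_\gamma=A_\gamma/\alpha\in\mathcal F$ are numbers.

If $C_\gamma\ne e_\gamma C$, then $\Lambda=(C^{-1}C_\gamma-e_\gamma)^{-1}$ is a differential operator $\lambda D+\lambda_0$ in $\mathfrak L$. We have $\operatorname{res}\Lambda'=D(\lambda h)$, so $h$ would be passive. Therefore $C_\gamma=e_\gamma C$ for all $\gamma$.

Put $Q=\sum e_\gamma Q_\gamma$ and $g=Q(u,u)$. The equality $\Phi_q(u)=1$ means $g_x+2\mu g=2/\alpha$, so $\mu\in\mathcal F$. The operator $S=C^{-1}\Theta=G-(D+\mu)^{-1}g$ belongs to $\mathfrak S$. So does
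$$S+S^*=2N^{-1},\qquad N=(D-\mu)\,\alpha\,(D+\mu).$$
Hence $N_y+NM+M^*N=-N(N^{-1})'N$ has passive coefficients. Its coefficient of $D^{-2}$ is $h\,D(N(1))-h_xN(1)$. Since $h$ is not passive, $N(1)=0$, that is, $(\alpha\mu)_x=\alpha\mu^2$.

It follows that $1/\alpha=Df$, where $f=g/2$ if $\mu=0$, and $f=-1/(\alpha\mu)$ otherwise. The function $f$ depends on $u$ only. Write $Df=E(u,u_x)$, where the form $E$ depends on $u$ and $E(u,u)=0$. By (2.11), $D_yDf=2a\,Df$. The terms containing $z_1$ give $E=A/\alpha=Q$. This contradicts $Q(u,u)\ne0$. $\square$

### 2.4. The case $A=0$, $h\neq0$

We extend any function $s(u,u_x)$ off the sphere by $s[U]=|U|^2s[U/|U|]$, and write $s_U,s_{U_x}$ for the gradients of the extension. Note that $s_{U_x}(u)=0$.

**Lemma 6.** *Let $A=0$ and $h\ne0$. Then one of the following holds for some constant form $Q\neq0$.*

**(X1)** $Q(u,q)=0$.

**(X2)** *We have $b\in\mathcal F$ and*
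$$\big(Q(q,q)-K\big)\big(Q(u,u)-s\big)=Q(u,q)^2\ne0, \tag{2.12}$$
*where $K=K(u)$ and $s=s(u,u_x)\ne0$ satisfy $K_x=2bK$ and $s_U+b\,s_{U_x}=0$. In this case all $\delta\zeta_j^\gamma$ are linearly independent over $\mathcal K$.*

**Proof.** The differentials $d\chi,dz_0^\gamma,dr^\gamma$ span a space $\Omega^0$ of dimension $2m$ over $\mathcal K$. Let $2m-\tau$ be the dimension of the span of $\delta\chi,\delta z_0^\gamma,\delta r^\gamma$.

There is a passive function whose differential lies in $\Omega^0$ and contains $d\chi$. Indeed, either $\chi$ itself or a nonzero coefficient of some $\Lambda_\gamma$ is such a function. Thus $\tau\geqslant1$, and
$$\text{if }\tau=1,\text{ then every passive element of }\mathcal F_1\text{ lies in }\mathcal F. \tag{2.13}$$

Since $A=0$, the $2m$ differentials $d\zeta^\gamma,d\rho^\gamma$ lie in $\Omega^0$. So there are at least $\tau$ independent relations
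$$\sum\big(\beta_\gamma\,\delta\zeta^\gamma+\tfrac12\varepsilon_\gamma\,\delta\rho^\gamma\big)=0,\qquad \beta_\gamma,\varepsilon_\gamma\in\mathcal K. \tag{2.14}$$
By (2.9), such a relation gives
$$C_\gamma:=\beta_\gamma+\varepsilon_\gamma D^{-1}\eta=-\Theta N_\gamma$$
for some operator $\Theta$. As $\eta\neq0$, some $N_\gamma$ is nonzero. Hence $\eta$ is not passive.

Let $N$ be one of the $N_\gamma$ of maximal order, and let $C$ be the corresponding $C_\gamma$. Let $e_\gamma$ be the coefficient of $D^0$ in $N^{-1}N_\gamma\in\mathfrak L$. Then $De_\gamma=0$, and one of the $e_\gamma$ equals 1.

We claim that $C_\gamma=Ce_\gamma$. Otherwise the difference, which has lower order than $C$, equals $\varepsilon D^{-1}\eta$ with $\varepsilon\ne0$, and $C=\varepsilon(v+wD^{-1}\eta)$ with $v\ne0$. The operator
$$(N_\gamma-Ne_\gamma)^{-1}N=(C_\gamma-Ce_\gamma)^{-1}C=\frac v\eta D+\frac{v_x}\eta+w+\frac{w_x}\eta D^{-1}\eta$$
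has passive coefficients. Its residue shows that $w$ is passive. Then $v/\eta$ and $v_x/v$ are passive, and so are $v$ and $\eta$. This is a contradiction.

Put $Q=\sum e_\gamma Q_\gamma$ and $\psi=\sum e_\gamma\psi^\gamma$, and let $\zeta,\rho,G$ correspond to $Q$. We have shown that $\delta\eta=N\psi$, and that every relation (2.14) is a relation between $\delta\zeta$ and $\delta\rho$. Note that $\operatorname{ord}N\leqslant1$.

*Case 1: $\zeta=0$.* Then $G=-N^{-1}\in\mathfrak S$, so $Q(u,u)\neq0$. By (2.8), $Q(u,u_x)/Q(u,u)\in\mathcal F$. The $e_\gamma$ do not depend on $u_x$, so $e_\gamma/Q(u,u)\in\mathcal F$ for $\gamma\ne1$. The identity $\sum e_\gamma g_0^\gamma/Q(u,u)=1$ gives the same for $\gamma=1$. Thus the $e_\gamma$ lie in $\mathcal F$ and are numbers. This is (X1).

In the remaining cases $\zeta\neq0$. Since $\eta=\rho_x/(2\zeta)$ is not passive, $\delta\zeta$ and $\delta\rho$ cannot both vanish. So there is only one independent relation (2.14), and $\tau=1$. By (2.13), $Q$ is constant.

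*Case 2: $\zeta\ne0$, $\delta\zeta=0$.* We show that this is impossible. Again $G\in\mathfrak S$. By (2.7),
$$S_1=G'=\nabla^{-1}w+w(D+b)^{-1},\qquad w=Q(u,q)\neq0.$$
By (2.13), the coefficients of $S_1$, and then those of $S_2=S_1'$, lie in $\mathcal F$. They also lie in the differential field generated by $a,b,h,w,b_y,w_y$.

Suppose that $S_2S_1^{-1}$ is not a number. Subtracting a number and extracting a root, we obtain a first order operator $R\in\mathfrak L$. By Lemma 1, $GS_1^{-1}$ is a Laurent series in $R^{-1}$ with numerical coefficients. Then all coefficients of $G$ lie in a finitely generated differential field. But they generate the infinitely many differentially independent functions $Q(u_j,u_j)$, $j\geqslant1$. This contradiction shows that $S_2=c_2S_1$ for a number $c_2$.

The leading coefficient of $S_1G^{-1}$ is a number $c_1\ne0$. Any nonzero $S\in\mathfrak S$ with coefficients in $\mathcal F$ has the form $\Lambda G$ with $\Lambda\in\mathfrak L$. By Lemma 1 and (2.5), $D_y$ annihilates the leading coefficient of $\Lambda$. Hence $S'=c_1S+$ lower terms, and in particular $S'\neq0$. Taking $S=S_1$ gives $c_2=c_1$. But then $S=c_1G-S_1$ satisfies $S'=0$, and it is nonzero by the preceding paragraph. This is a contradiction.

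*Case 3: $\delta\zeta\neq0$.* Write the relation as $\delta\rho=2\lambda\zeta\,\delta\zeta$. Applying $D$, we get
$$\delta\eta=(\lambda D+\mu)\,\delta\zeta,\qquad \mu\zeta=(\lambda\zeta)_x-\eta .$$
Thus $\lambda D+\mu=N(1+GN)^{-1}$, and $\lambda,\mu\in\mathcal F$ by (2.13). It follows that $\rho-\lambda\zeta^2$ is passive. Its derivative equals $(\lambda_x-2\mu)\zeta^2$, and $\zeta$ is not passive. So
$$D(\rho-\lambda\zeta^2)=0,\qquad \eta=\lambda\zeta_x+\tfrac12\lambda_x\zeta,\qquad\lambda\neq0 .$$

Put
$$\varphi=\lambda^{-1/2},\qquad K=\chi^2(\rho-\lambda\zeta^2),\qquad s=Q(u,u)-\varphi^2.$$
Then (2.12) holds and $K_x=2bK$. So $K$ involves no $x$-derivatives, and $s=s(u,u_x)$. Further,
$$S=G-\varphi D^{-1}\varphi=-N^{-1}\in\mathfrak S .$$
Since $\operatorname{ord}N\leqslant1$, we have $s\neq0$.

The $\delta\zeta^\gamma$ form a basis of the span of the $\psi^\gamma$. For $j\geqslant1$,
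$$\delta\zeta_j^\gamma=D^j\delta\zeta^\gamma-\lambda g_0^\gamma D^j\delta\zeta+\dots.$$
The matrix of leading coefficients has determinant $1-\lambda Q(u,u)=-\lambda s\ne0$. So all $\delta\zeta_j^\gamma$ are independent over $\mathcal K$.

The coefficient of $D^{-1}$ in $S'$ is passive. It equals
$$s_y-2as=\chi L_0+\chi_xL_1,\qquad L_0=s_U(Y),\quad L_1=s_{U_x}(Y). \tag{2.15}$$
Here
$$s_U=E(u_1,\cdot)+F_0(u,\cdot),\qquad s_{U_x}=E(u,\cdot)+F(u_1,\cdot)$$
for some forms $E,F_0,F$ with coefficients in $\mathcal F$.

Suppose $\delta\chi\ne0$. Then $\delta\chi$ and $\delta\chi_x$ are independent over $\mathcal K$, and
$$L_0\,\delta\chi+L_1\,\delta\chi_x+\chi\,\delta L_0+\chi_x\,\delta L_1=0 .$$
All four variations have passive coefficients. By Cramer's rule, $L_0$ and $L_1$ are linear combinations of $\chi,\chi_x$ with passive coefficients. So (2.15) is a quadratic form in $\chi,\chi_x$ with passive coefficients. Applying $\delta$ twice shows that this form is zero. Therefore $L_0=\theta\chi_x$ and $L_1=-\theta\chi$ with passive $\theta$, and $DL_1+L_0$ is a passive multiple of $L_1$.

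Since $s_{U_x}(u)=0$, the last statement is a linear relation between the $\zeta_j^\gamma$, $j\leqslant2$, with passive coefficients. All these coefficients must vanish. Those of $\zeta_2$ give $F=0$, and then those of $\zeta_1$ give $2E=0$. Hence $L_1=0$, $\theta=0$ and $L_0=0$. Both gradients of $s$ vanish, so $s=0$ by homogeneity, a contradiction.

Thus $\chi$ is passive. By (2.13), $b$ and $K$ lie in $\mathcal F$. Finally, (2.15) gives $\delta(L_0+bL_1)=0$, whence $s_U+bs_{U_x}=0$. This is (X2). $\square$

### 2.5. Completion of the list

By Lemma 3 we may assume $A=0$. Denote the case $h=0$ by (X0). Then one of (X0), (X1), (X2) holds, and $B=0$ in each case. For (X0) this is Lemma 4, and for (X2) it is clear. In case (X1) we pass to the sphere of $Q$, where $a=0$, and apply Lemma 5 with $x\leftrightarrow y$.

So Lemma 6 applies to the $y$-symmetry too. One of the mirror cases (Y0), (Y1), (Y2) holds, with a form $\bar Q$ in the last two. Up to $x\leftrightarrow y$ there are six combinations.

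**(X1, Y1)** is family I.

**(X2, Y2)** is impossible. In (Y2) the coefficient $a$ does not depend on $u_x$, so by (2.12) neither does $s$. Then $s_{U_x}=s_U=0$ and $s=0$.

**(X2, Y1).** Pass to the sphere of $\bar Q$. Then $b=0$, $K$ is a number, and $s_U=0$. Hence $E=F_0=0$, and $s$ depends only on the $g_1^\gamma$. The identity $s_{U_x}(u)=F(u_1,u)=0$ shows that $s$ depends only on $\bar Q(u_x,u_x)$. By homogeneity, $s=-\nu\bar Q(p,p)$ with $\nu\ne0$. This is family II with $x\leftrightarrow y$.

In the other three combinations $k=0$. Then $b$ does not depend on $u_y$ and is defined by a homogeneous relation $Z(u,p)=0$. Its $y$-derivative is $Z_u(q)=0$.

**(X1, Y0).** On the sphere of $Q$ we have $q=u_y$, so $Z_u$ is proportional to $Q(u,\cdot)$. The relation therefore involves only $Q(u,u)$ and the $Q_\gamma(p,p)$. This is family III.

**(X0, Y0)** and **(X2, Y0).** In both cases the $\delta\zeta_j^\gamma$ are independent over $\mathcal K$, so $Z_u=0$. The relation has the form $W(p)=0$ and defines a cone. In the first case the same holds for $q$, and we obtain family V.

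In the second case $K=0$. Otherwise $b=\frac12D\ln K(u)$ would be defined by a relation linear in $p$, which cannot have the form $W(p)=0$. Also
$$ds=s_{U_x}(dU_x-b\,dU)=s_{U_x}(dp).$$
Hence $s=-W_1(p)$, and we obtain family IV. The list is complete. $\square$

**Remark 1.** Take $Q=(\cdot,\cdot)$ and $\bar Q=\langle\cdot,\cdot\rangle$. Equation I is
$$u_{xy}=\frac{\langle u,u_x\rangle}{\langle u,u\rangle}\,u_y-(u_x,u_y)\,u .$$
For $\bar Q=Q$ it is the sigma model [8]. Equation II is
$$u_{xy}=\frac{u_y}{\langle u,u\rangle}\left(\langle u,u_x\rangle+\sqrt{\xi}\,\sqrt{1+c\,\frac{\langle u,u\rangle}{(u_y,u_y)}}\right)-(u_x,u_y)\,u, \tag{2.16}$$
where
$$\xi=\langle u,u_x\rangle^2+\langle u,u\rangle\big(\kappa-\langle u_x,u_x\rangle\big),\qquad c=1/\nu.$$
For $c=0$, formula (2.16) gives equation III with $W=\langle p,p\rangle-\kappa$.

The four equations of [3] are obtained from (2.16) with $\kappa=1$ by choosing the two forms and the sphere, up to $x\leftrightarrow y$. In the order of [3], the pair $(Q,\bar Q)$ is $(Q_1,Q_1)$, $(Q_2,Q_1)$, $(Q_1,Q_2)$ and $(Q_2+\mathrm{const}\,Q_1,Q_2)$.

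**Remark 2.** Equation II with $\kappa=0$ occurs in [3] as a degeneration. Family III with $m=2$ occurs there as a family with a symmetry in one direction. To our knowledge, the anisotropic equation I and the families IV and V are new. A simple member of IV is
$$u_{xy}=i\,|u_y|\sqrt{1+\langle p,p\rangle^{-1}}\;u_x+i\,|u_x|\,u_y-(u_x,u_y)\,u,\qquad p=u_x-i|u_x|\,u .$$
Omitting the square root gives the isotropic member of V.

## 3. Construction of higher symmetries

Let the equation be one of I–V, or be obtained from one of them by $x\leftrightarrow y$. It suffices to construct $x$-symmetries.

### 3.1. An additional coordinate

A relation of the form (2.12) occurs in IV, and in II after $x\leftrightarrow y$. In both cases (2.1) gives $s_y=2as$ and $K_x=2bK$. Put $\varphi^2=Q(u,u)-s$ and $q_0=\varphi_y-a\varphi$. Then
$$\varphi q_0=Q(u,q),\qquad q_0^2=Q(q,q)-K.$$
Differentiating the last equality gives $Dq_0=bq_0+h\varphi$. So $\varphi$ satisfies the same linear equation as the coordinates of $u$.

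Append $\varphi$ to $u$ as a new coordinate. Subtract its square from the form that appears in (2.12), and leave the other forms unchanged. Treat the mirror relation in the same way. The relations II and IV become
$$\begin{aligned}
&\text{II}'.&&Q(u,q)=\bar Q(u,p)=0,\quad \bar Q(p,p)=\kappa Q(u,u),\quad \bar Q(u,u)=-\nu Q(q,q);\\
&\text{IV}'.&&Q(u,q)=Q(q,q)=0,\quad Q(u,u)=-W_1(p),\quad W(p)=0 .
\end{aligned}$$
Eliminating the new coordinate returns II and IV. In this section we use the extended vectors and forms.

By (2.1), a relation $W=0$ on $p$ implies $k=0$. The relation $Q(u,q)=0$ gives $h=-Q(p,q)/Q(u,u)$, which depends on $z_1$. The mirror statements hold as well. We name the forms so that $Q(u,q)=0$ whenever $h\ne0$, and $\bar Q(u,p)=0$ whenever $k\ne0$.

### 3.2. Two invariant operators

For any operator $S$, the operator $\hat S=\nabla S\nabla^*$ satisfies
$$\hat S_y-M_1\hat S-\hat SM_1^*=\nabla S'\nabla^*,\qquad M_1=a+k\nabla^{-1}. \tag{3.1}$$

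Let $k\ne0$. Then $c_0=\bar Q(u,u)/\chi^2$ satisfies $Dc_0=0$. Define
$$S_b=\bar Q(u,D^{-1}u)-c_0\,\chi D^{-1}\chi=-\bar Q(p,p)D^{-3}+\dots .$$
This operator is skew-adjoint. It is nonzero, since the coefficients of its first term do not lie in a finitely generated differential field. So its order is $-1-2l$ with $l\geqslant1$.

The operator $\hat S_b$ equals its negative part, which is $\bar Q(p,D^{-1}p)$. We have $p_y=ap+ku$ and $\nabla\circ\bar Q(u,D^{-1}p)=\hat S_b$. So the left side of (3.1) vanishes, and $S_b'=0$.

The coefficients of $S_b$ lie in $\mathcal F$. If $\bar Q$ has not been extended, this is clear. Otherwise let $g$ be the original value of $\bar Q(u,u)$, and write
$$\varphi=\sqrt g\cos\vartheta,\qquad \sqrt{c_0}\,\chi=\sqrt g\sin\vartheta .$$
Then
$$\varphi D^{-1}\varphi+c_0\chi D^{-1}\chi=\tfrac12\sqrt g\,\big((D-i\vartheta_x)^{-1}+(D+i\vartheta_x)^{-1}\big)\sqrt g .$$
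In terms of the original form, the extended $\bar Q(p,p)$ equals $\bar Q(u_x,u_x)-g_x^2/(4g)-g\vartheta_x^2$. The relations say that it lies in $\mathcal F$. Hence $\vartheta_x\in\mathcal F$, as required.

Next we define a skew-adjoint operator $S_a=sD^{-1}+\dots$ with coefficients in $\mathcal F$ and with $S_a'=0$.

If $h\neq0$, take $S_a=Q(u,D^{-1}u)$ and use (2.7).

If $h=0$, then $M=a$. Take $S_a=\sqrt s\,D^{-1}\sqrt s$, where $s\in\mathcal F$ is nonzero and $s_y=2as$. The leading coefficient of $S_b$ is such a function if $k\ne0$, and $(\nabla p,\nabla p)$ is one if $k=0$.

### 3.3. The flows

Suppose first that $k\ne0$. Put $R=(S_aS_b^{-1})^{1/(2l)}$, so that $R_y=[M,R]$. For $S=S_a$ and $S=S_b$ we have $SR^*S^{-1}=-R$, because both sides are roots of $R^{2l}$ with the same leading term. Take
$$\Lambda=R^n,\qquad n=3,5,7,\dots .$$

If $k=0$, put $X=p/\sqrt s$. Then $X_y=0$. The field $\mathcal I=\{f\in\mathcal F:D_yf=0\}$ contains $(X_{xx},X_{xx})$, which depends on $g_3^1$ and so is not constant. For any $l\geqslant1$ take
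$$\Lambda=S_a\nabla^*s^{-1/2}\Big(\sum_{j=l}^{l+2}D^jt_jD^j\Big)s^{-1/2}\nabla,\qquad t_j\in\mathcal I .$$
The $t_j$ will be chosen below.

In both cases $\Lambda_y=[M,\Lambda]$; for $k=0$ this follows from (3.1) with $M_1=a$. Also $\Lambda S+S\Lambda^*=0$ for $S=S_a$, and for $S=S_b$ when $k\neq0$. Hence $P=\Lambda_+$ satisfies
$$P_y=[M,P]_+,\qquad \operatorname{ord}(PS+SP^*)<\operatorname{ord}S . \tag{3.2}$$

Define a variation by $\dot u=Pu$, $\dot a=0$, $\dot b=D(P(\chi)/\chi)$, and by formulas (2.3) for $\dot\chi,\dot\eta,\dot Y$. By (2.2) and (3.2), it preserves the system
$$u_y=au+\chi Y,\qquad \chi_x=b\chi,\qquad Y_x=\eta u.$$
Formulas (2.6) hold for this variation. We check that it preserves the defining relations.

**(a)** Let $h\ne0$. By (2.6) and (3.2), $Q(u,u)$ and $\zeta=Q(u,Y)=0$ have zero variation. Hence $D\dot\rho=0$. Since $\zeta=0$, each $Q(u_j,Y)$ is a linear differential expression in $\eta$ over $\mathcal F$. So $\dot\rho=2Q(Y,\dot Y)$ is a homogeneous quadratic one. The functions $\eta,\eta_x,\dots$ are independent over $\mathcal F$, because $\eta$ depends on $z_1$. Therefore $\dot\rho=0$.

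**(b)** If $h=0$, then $\dot Y=0$.

**(c)** Let $k\ne0$. With $c_0$ held fixed, the variation of $S_b$ is $(PS_b+S_bP^*)_-$, which has order less than $-3$. Its coefficients of $D^{-1}$ and $D^{-3}$ show that $\bar Q(u,u)/\chi^2$ and $\bar Q(p,p)$ have zero variation. The relation
$$\bar Q(u,p)=\tfrac12\chi^2D\big(\bar Q(u,u)/\chi^2\big)=0$$
is then preserved too.

**(d)** Let $k=0$. Then $\dot p=(\nabla\Lambda\nabla^{-1})_+p$. With $s$ held fixed, this gives
$$\dot X=\Big(s^{-1/2}\hat S_as^{-1/2}\sum D^jt_jD^j\Big)_+X .$$
Holding $s$ fixed is justified by (a) if $h\ne0$, and by the homogeneity of $W$ if $h=0$. By (3.1), the coefficients of $s^{-1/2}\hat S_as^{-1/2}$ lie in $\mathcal I$.

We must preserve $W(X)=0$ and, in case IV, also $W_1(X)=-1$. These requirements are at most two homogeneous linear differential equations over $\mathcal I$ for the three functions $t_j$. By the Ore property, there are operators $L_j\in\mathcal I[D]$, not all zero, such that $t_j=L_j(f)$ is a solution for every $f\in\mathcal I$. Since $\mathcal I$ is infinite-dimensional over $\mathbb C$, some $f$ gives a nonzero solution. Then $\operatorname{ord}P\geqslant2l+1$.

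After substituting $q=\chi Y$, every relation in I, II′, III, IV′, V and their mirror images involves only the quantities treated in (a)–(d). So all the relations are preserved.

The relations are homogeneous, so they remain preserved if a function from $\mathcal F$ is added to $P$. Choose this function so that $(u,Pu)=0$ for the original vector $u$. Since the relations determine $a$ and $b$, the variations $\dot a$ and $\dot b$ are then those induced by $u_t=Pu$. The coefficient of $u$ in (1.1) is determined by the sphere constraint. Thus $u_t=Pu$ is a symmetry, and Theorem 1 is proved. $\square$

**Remark 3.** Equation I has the $y$-integral $\bar Q(p,p)/Q(u,u)$ and the $x$-integral $Q(q,q)/\bar Q(u,u)$. Relations II′ show that equation II is obtained from equation I, in one more dimension, by setting both integrals equal to constants.

## 4. Third order symmetries and integrals

### 4.1. Third order symmetries

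We now return to the symmetries considered in [3], but make no assumption on their conservation laws or on $m$.

**Theorem 2.** *Suppose that (1.1) has an $x$-symmetry*
$$u_t=u_{xxx}+f_2u_{xx}+f_1u_x+f_0u$$
*with coefficients of order at most two, and a $y$-symmetry of the same form. Then it is equivalent to (2.16) with $\kappa=1$, for some constant $c$ and some constant form $\langle\cdot,\cdot\rangle$.*

**Proof.** We go through the list of Theorem 1. If $k=0$, then
$$p_t=(\nabla P\nabla^{-1})_+p=p_{xxx}+f_2p_{xx}+F_1p_x+F_0p .$$
Write the gradient of $W$ as $L(p,\cdot)$, where $L=\sum L_\gamma Q_\gamma\ne0$. Up to functions of $g_0,g_1$ and their derivatives,
$$L(p,p_{xx})=-\sum L_\gamma g_2^\gamma,\qquad L(p,p_{xxx})=-\tfrac32\sum L_\gamma Dg_2^\gamma . \tag{4.1}$$

If $W=0$ is a cone, then $L(p,p)=L(p,p_x)=0$. The preservation of $W=0$ gives $L(p,p_{xxx})+f_2L(p,p_{xx})=0$. This is impossible, because $f_2$ does not depend on $Dg_2$. So IV, V and the conical case of III are excluded.

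In the remaining cases we pass to the sphere of $Q$, where $a=0$. Then $G\in\mathfrak S$ by Case 1 of Lemma 6. Formula (2.8) gives $f_2=0$, and hence $f_0=3(u_x,u_{xx})$.

*Family III.* Direct computation gives $F_1=f_1+3b_x$ and $F_0=D\big(F_1+\frac32(p,p)\big)$. Normalize $L(p,p)=1$. Then $L(p,p_{xxx})=-F_0$ is a total derivative. By (4.1), its variational derivative with respect to $g_2^\gamma$ is $\frac32DL_\gamma$. So $L$ is constant, and the hypersurface is $L(p,p)=1$. This is (2.16) with $c=0$ and $\kappa=1$.

*Family I.* Put $g=\bar Q(u,u)$ and $J=\bar Q(u_x,u_x)-g_x^2/(4g)$. For any $P=D^3+f_1D+f_0$,
$$(\sqrt g)_t-P\sqrt g=-\frac{3J_x}{2\sqrt g}. \tag{4.2}$$
In family I we have $b=D\ln\sqrt g$. The equation $b_t=D(P(\chi)/\chi)$ then requires $J_x/g$ to be a number, which is false.

*Family II.* The argument in (a) of Section 3.3 gives $\rho_t=0$. So we may take $\chi$ proportional to $|u_y|$, with $c_0=1$. As in Section 3.2,
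$$\chi=\sqrt g\sin\vartheta,\qquad \varphi=\sqrt g\cos\vartheta,\qquad g\vartheta_x^2=J-\kappa .$$
By (4.2), the terms with $\sin\vartheta$ in $\chi_t=P\chi$ cancel. The terms with $\cos\vartheta$ give a formula for $\vartheta_t$, which also yields $\varphi_t=P\varphi$. So $v=(u,\varphi,\chi)$ satisfies $v_t=Pv$.

For the form $\hat Q(v,v)=\bar Q(u,u)-\varphi^2-\chi^2$ we have $\hat Q(v,v)=0$ and $\hat Q(v_x,v_x)=\kappa$. If $\kappa=0$, then
$$0=\hat Q(v_x,v_{xt})=-\tfrac32D\,\hat Q(v_{xx},v_{xx}).$$
This is false, since $\hat Q(v_{xx},v_{xx})$ depends on $g_2$. Hence $\kappa\ne0$, and a scaling of $x$ gives $\kappa=1$. $\square$

Conversely, equation (2.16) with $\kappa=1$ has symmetries of this form by [3].

### 4.2. Integrals

A scalar $y$-integral is a nonconstant function $I\in\mathcal F$ with $D_yI=0$. Scalar $x$-integrals are defined in the same way. Equations without integrals are said to be of sine-Gordon type.

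**Corollary.** *If equation (1.1) has higher symmetries in both directions and has no scalar integrals, then it is equivalent to (2.16) with $\kappa=c=1$.*

**Proof.** Equation I has the integrals given in Remark 3. Equations III–V have the integral $(X_{xx},X_{xx})$ of Section 3.3. For equation II with $\kappa=0$, the leading coefficient of $S_b$ is $\hat Q(v_{xx},v_{xx})$. It is a $y$-integral on the sphere of $Q$, because $S_b'=0$. Only equation II with $\kappa\ne0$ remains, and its two constants are normalized by scalings of $x$ and $y$. $\square$

## References

1. A. V. Zhiber, V. V. Sokolov, Exactly integrable hyperbolic equations of Liouville type, *Russian Math. Surveys* **56** (2001), 61–101.
2. V. V. Sokolov, Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624.
3. A. G. Meshkov, V. V. Sokolov, Vector hyperbolic equations on the sphere possessing integrable third-order symmetries, *Lett. Math. Phys.* **104** (2014), 341–360; arXiv:1211.0681.
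4. A. G. Meshkov, V. V. Sokolov, Integrable evolution equations on the N-dimensional sphere, *Comm. Math. Phys.* **232** (2002), 1–18.
5. A. G. Meshkov, M. Ju. Balakhnev, Integrable anisotropic evolution equations on a sphere, *SIGMA* **1** (2005), 027.
6. S. C. Anco, T. Wolf, Some symmetry classifications of hyperbolic vector evolution equations, *J. Nonlinear Math. Phys.* **12**, Suppl. 1 (2005), 13–31; arXiv:nlin/0412015.
7. A. G. Meshkov, Vector hyperbolic equations with higher symmetries, *Theoret. and Math. Phys.* **161** (2009), 1471–1484.
8. K. Pohlmeyer, Integrable Hamiltonian systems and interactions through quadratic constraints, *Comm. Math. Phys.* **46** (1976), 207–221.
9. A. Doliwa, M. Mañas, L. Martínez Alonso, E. Medina, P. M. Santini, Charged free fermions, vertex operators and classical theory of conjugate nets, arXiv:solv-int/9803015.
10. L. V. Bogdanov, E. V. Ferapontov, Projective differential geometry of higher reductions of the two-dimensional Dirac equation, arXiv:nlin/0211040.
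11. W. Oevel, Darboux theorems and Wronskian formulas for integrable systems. I. Constrained KP flows, *Physica A* **195** (1993), 533–576.
12. L. A. Dickey, *Soliton Equations and Hamiltonian Systems*, 2nd ed., World Scientific, 2003.
13. I. M. Krichever, General rational reductions of the Kadomtsev–Petviashvili hierarchy and their symmetries, *Funct. Anal. Appl.* **29** (1995), 75–80.
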